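\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title{Ricci conditions in higher dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~and S.~Moroianu proved that Ricci's intrinsic characterization of minimal surfaces in $\R^3$ remains valid at the zeros of the curvature. We obtain characterizations of minimal submanifolds of space forms, with no non-degeneracy assumption, in three larger settings. For smooth metrics and hypersurfaces of any dimension, a pointwise condition of order four suffices. For smooth surfaces in any codimension, it suffices to have formal solutions at a dense set of points. For analytic metrics, in any dimension and any codimension in Euclidean spaces and spheres, a formal solution at a single point produces a minimal immersion of the whole universal cover.
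\end{abstract}

\maketitle

\section{Introduction}

The following problem was raised by Chern (see \cite{co}, \cite{vlachos}):
\begin{quote}
{\em Which Riemannian metrics are induced on minimal submanifolds of a Euclidean space?}
\end{quote}
For surfaces of negative curvature in $\R^3$, the answer goes back to Ricci-Curbastro in 1895. His assumption on the curvature was removed much later:

\begin{theorem}[\cite{mm}]\label{tmm}
Let $(M^2,g)$ be a connected smooth surface whose curvature satisfies $\Delta\log|K|=4K$ on the set $\{K\ne0\}$. Then $K$ does not change sign, and $M$ is locally isometric to a minimal surface in $\R^3$ if $K\le0$, and to a maximal surface in $\R^{2,1}$ if $K\ge 0$.
\end{theorem}

Here $\Delta=\tr\nabla^2$, which is opposite to the convention of \cite{mm}. Daniel and Zang \cite{dz} extended Theorem \ref{tmm} to three-dimensional space forms, where the non-degenerate case is due to Lawson \cite{lawson1}.

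In higher dimension or codimension, the criteria known to us carry additional hypotheses. For hypersurfaces, those of Barbosa--do Carmo \cite{bdc}, Chern--Osserman \cite{co} and do Carmo--Dajczer \cite{dcd} require a non-degenerate Ricci tensor, namely $\Ric<(n-1)c$ in ambient curvature $c$; see also \cite{ambrozio}. For surfaces in $\R^N$, Calabi's criterion \cite{calabi2}, \cite{lawson2} concerns analytic metrics. For surfaces in other space forms there are results for special classes, or with a prescribed behavior at the degenerate points \cite{et}, \cite{johnson}.

Let $\M^N_c$ be the simply connected space form of dimension $N$ and curvature $c$. We allow $N=\infty$, with models in a separable Hilbert space. We call $g$ {\em formally minimal in $\M^N_c$ at $x$} if the equations of an isometric minimal immersion have a formal power series solution at $x$ (Definition \ref{formal}). This condition involves only the Taylor series of $g$ at $x$, and it is obviously necessary. Our main result is a converse.

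\begin{theorem}\label{main}
Let $(M^n,g)$ be a connected smooth Riemannian manifold and $2\le n<N\le\infty$. Assume one of the following:
\begin{itemize}
\item[(a)] $g$ is real-analytic, $c\ge0$, and $g$ is formally minimal in $\M^N_c$ at one point;
\item[(b)] $n=2$, and $g$ is formally minimal in $\M^N_c$ at a dense set of points;
\item[(c)] $N=n+1$, and $g$ is formally minimal in $\M^N_c$ at a dense set of points.
\end{itemize}
Then the universal cover of $M$ has an isometric minimal immersion in $\M^N_c$.
\end{theorem}

Minimal submanifolds are analytic, so (a) gives a necessary and sufficient condition in every dimension and codimension. It is an analogue of Calabi's extension theorem for holomorphic isometries \cite{calabi1}; for pieces of round spheres an extension theorem of this kind is due to Wallach \cite{wallach}. In (b) and (c), analyticity is part of the conclusion. These two statements show that any criterion which yields local immersions on a dense open set also yields them at the remaining points.

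We have not been able to treat all cases. The statement with a dense set of points remains open for smooth metrics when $n\ge3$ and $N\ge n+2$, see Section \ref{final}.

For hypersurfaces, four derivatives of the metric are enough. If $A$ is a symmetric tensor, set
\[(A\wedge A)_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk},\qquad d^\nabla\! A(X,Y)=(\nabla_XA)Y-(\nabla_YA)X.\]
Let $R^c=R-c\,g\wedge g$, where the $R_{ijij}$ are the sectional curvatures. We say that $g$ satisfies the {\em Ricci condition at $x$} if there exist a sign $\epsilon=\pm1$ and a trace-free symmetric tensor $A$ near $x$ such that, $r$ being the distance to $x$,
\begin{equation}\label{RC}
A\wedge A=\epsilon R^c+O(r^3),\qquad d^\nabla\! A=O(r^2).
\end{equation}
This is a condition on the $4$-jet of $g$ at $x$.

\begin{theorem}\label{hyp}
Let $(M^n,g)$ be a connected smooth manifold, $n\ge 2$, satisfying the Ricci condition at every point of a dense open set. Then $\Scal-n(n-1)c$ does not change sign. If it is non-positive, the universal cover of $M$ has an isometric minimal immersion in $\M^{n+1}_c$. If it is non-negative, the universal cover has an isometric maximal immersion in the Lorentzian space form of dimension $n+1$ and curvature $c$.
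\end{theorem}

When $g=\lambda|dz|^2$ and $A=\Re(\phi\,dz^2)$, condition \eqref{RC} says that $\phi$ is holomorphic and $|\phi|^2=\epsilon(c-K)\lambda^2$, up to second order. At points where $K\ne c$ this amounts to $\Delta\log|K-c|=4K$, and in the interior of $\{K=c\}$ one can take $A=0$. Hence the case $n=2$ of Theorem \ref{hyp} recovers Theorem \ref{tmm} and its extension in \cite{dz}.

For surfaces in Euclidean spaces, we get a version of Calabi's criterion for smooth metrics.

\begin{cor}\label{cal}
Let $g=\lambda|dz|^2$ be a smooth metric on a simply connected plane domain, and $G_m=(\p_z^a\p_{\bar z}^b\lambda)_{0\le a,b\le m}$. Then $g$ is induced by a minimal immersion in a Hilbert space if and only if $G_m\ge0$ everywhere, for all $m$. It is induced by a minimal immersion in some $\R^N$, $N<\infty$, if and only if for some $m$ one has $G_m\ge0$ and $\det G_m=0$ everywhere. In that case one can take $N=2m$.
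\end{cor}

The proof of Theorem \ref{tmm} rests on log-harmonic functions. We use instead the fact that the iterated Laplacians of the squared norm of a harmonic map are sums of squares, up to terms of lower order. For Theorem \ref{main}(a) the following exact form of this fact is needed.

\begin{theorem}\label{sos}
Let $L=\sum a^{ij}\p_i\p_j$ have real symmetric coefficients with $a^{ij}(0)=\delta^{ij}$ and $|\p^\alpha a^{ij}(0)|\le\alpha!\,\Lambda^{|\alpha|}$ for all $\alpha$. There exists $\e=\e(n,\Lambda)\in(0,1)$ such that for all $k\ge1$ and $h=\e/k$, every formal series $f$ at $0\in\R^n$ with values in a real Hilbert space and with $Lf=0$ satisfies
\[\big((1+h^2L)^k|f|^2\big)(0)\ge h^{2k}\sum_{|\alpha|=k}\frac{k!}{\alpha!}|\p^\alpha f(0)|^2.\]
\end{theorem}

The lower order terms are too large to be absorbed one by one. In Section \ref{ssos} we collect them in an exponential, using the tree estimate familiar from cluster expansions, and then make all the terms of the exponent positive by a change of variable. The latter step is close in spirit to the positivity theorem of Catlin and D'Angelo \cite{cd}, which we do not use.

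Surfaces are treated in Section \ref{ssurf}. The argument there is a non-linear version of the principle of Bernstein \cite{bernstein} and Lelong \cite{lelong}, by which sign conditions on all derivatives, or on all iterated Laplacians, force analyticity. Section \ref{shyp}, on hypersurfaces, relies on unique continuation for tensors built from the curvature. These three sections are independent of each other.

\section{Preliminaries}

\subsection{Formal solutions}
Let $\V=\M^N_0=\R^N$ if $c=0$. If $c\ne0$, realize $\M^N_c$ as a component of the quadric $\la v,v\ra=1/c$ in a Euclidean or Lorentzian space $\V$ of dimension $N+1$. A map $f:M^n\to\M^N_c\subset \V$ is an isometric minimal immersion if and only if
\begin{equation}\label{eq}
\la df,df\ra=g,\qquad \Delta f=-ncf.
\end{equation}

\begin{defi}\label{formal}
A {\em formal solution} at $x\in M$ is a formal power series at $x$ with coefficients in $\V$, which satisfies \eqref{eq}, and also $\la f,f\ra=1/c$ if $c\neq0$. The metric is {\em formally minimal} at $x$ if a formal solution exists there.
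\end{defi}

After an ambient isometry we may assume that $f(x)$ is a fixed point $o\in\M^N_c$, with $o=0$ if $c=0$. Such solutions are called {\em normalized}.

\subsection{From local to global}

\begin{lemma}\label{mono}
Let $g$ be analytic and $M$ connected. Assume that the radii of convergence of all formal solutions are bounded below by a positive constant, locally on $M$. If there is a formal solution at one point, then the universal cover of $M$ has an isometric minimal immersion in $\M^N_c$.
\end{lemma}
\begin{proof}
Every point lies in a ball $B$ such that each formal solution at each point of $B$ converges on all of $B$. By the identity theorem, the sum is a solution on $B$, determined by any of its germs. The germs of solutions therefore form a non-empty covering space of $M$, which has a section over the universal cover.
\end{proof}

\section{Sums of squares of harmonic functions}\label{ssos}

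In this section we prove Theorem \ref{sos} and deduce Theorem \ref{main}(a). The inequality to be proved is unchanged when the coordinates and $h$ are dilated by the same factor, so we assume $\Lambda=1/16$.

\subsection{Symbols}
Let $q=\sum q_{\alpha\beta}(x)z^\alpha w^\beta$ be a polynomial in $z,w\in\R^n$ whose coefficients are formal series in $x$. Set
\[q[f]:=\sum q_{\alpha\beta}\,h^{|\alpha|+|\beta|}\la\p^\alpha f,\p^\beta f\ra,\qquad a(z,w):=\sum a^{ij}z_iw_j.\]
The operator $h\p_i$ acts on $q[f]$ as $h\p_{x_i}+z_i+w_i$ acts on $q$. By Leibniz's rule, the equations $\p^\alpha Lf=0$ imply
\[\Big(\sum_\gamma\frac1{\gamma!}(\p_x^\gamma a)(z,z)\,(h\p_z)^\gamma q\Big)[f]=0,\]
and likewise with $w$ in place of $z$. We use these relations to eliminate the terms $a(z,z)q$ and $a(w,w)q$. This gives $(1+h^2L)(q[f])=(\cT q)[f]$, where $D:=1+2a(z,w)$ and
\begin{align*}
\cT:={}&D+2a(z+w,h\p_x)+a(h\p_x,h\p_x)\\
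&-\sum_{\gamma\ne0}\frac1{\gamma!}\Big((\p_x^\gamma a)(z,z)(h\p_z)^\gamma+(\p_x^\gamma a)(w,w)(h\p_w)^\gamma\Big),
\end{align*}
all coefficients being placed to the left of the derivatives. Thus
\[(1+h^2L)^m|f|^2=q_m[f],\qquad q_m:=\cT^m1.\]
The polynomial $q_m$ is symmetric under $z\leftrightarrow w$ and has degree at most $m$ in each of $z$, $w$. The same holds for the polynomials $P_m$ defined by
\begin{equation}\label{cum}
\sum_{m\ge0}q_m\frac{s^m}{m!}=\exp\sum_{m\ge1}P_m\frac{s^m}{m!}.
\end{equation}
Note that $P_1=D$.

\begin{lemma}\label{tree}
There is $C=C(n)\ge1$ such that for $m\ge2$ and $4mh\le1$, the sum of the absolute values of the coefficients of $P_m|_{x=0}$ is at most $(m-2)!\,C^mh^{m-1}$.
\end{lemma}
\begin{proof}
Expand $\cT=\sum_\nu t_\nu X^{\alpha_\nu}(h\p_X)^{\gamma_\nu}$ in monomials, where $X=(x,z,w)$, and let $\ell_\nu=|\alpha_\nu|+|\gamma_\nu|$. The coefficient of $x^\alpha$ in $\p^\gamma a^{ij}/\gamma!$ is bounded by $8^{-|\alpha|-|\gamma|}$. Hence $\sum_\nu|t_\nu|4^{\ell_\nu}\le C(n)$.

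Consider graphs with vertices $1,\dots,m$, constructed as follows. Each vertex has a type $\nu$. It carries $|\alpha_\nu|$ variable legs and $|\gamma_\nu|$ derivative legs, labelled by the corresponding coordinates. Each derivative leg is joined to a variable leg with the same label at an earlier vertex, and no leg is used twice. The value of the graph is the product of the $t_\nu$ over the vertices, of a factor $h$ for each edge, and of the variables on the unused legs.

By Leibniz's rule, $q_m$ is the sum of the values of all these graphs. The value is multiplicative over connected components. By the exponential formula, $P_m$ is then the sum over the connected graphs.

At $x=0$, only graphs without unused $x$-legs contribute. A vertex carries at most two derivatives in $x$, and at most two variable legs among $z,w$. So a contributing graph has at most $4m$ variable legs.

Fix the types, and let $\ell_v$ be the number of legs at the vertex $v$. A connected graph is determined by a spanning tree, the legs used by this tree, and the partners of the remaining derivative legs. Each remaining derivative leg contributes a factor at most $4mh\le 1$. By Cayley's formula, there are $(m-2)!/\prod(d_v-1)!$ trees with degrees $d_v$. The number of trees with a choice of legs is therefore at most
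\[(m-2)!\prod_v\sum_{d}d\binom{\ell_v}{d}\le(m-2)!\prod_v4^{\ell_v}.\]
The edges of the tree contribute $h^{m-1}$. Summing over the types proves the lemma.
\end{proof}

\subsection{Positivity}
From now on $x=0$, so that $D=1+2z\cdot w$. For a symmetric polynomial $q$, write $q\succeq0$ if the matrix $(q_{\alpha\beta})$ is positive semi-definite, that is, if $q$ is a sum of terms $\phi(z)\phi(w)$. Such polynomials are stable under sums and products, and satisfy $q[f](0)\ge0$.

\begin{lemma}\label{pos}
There exists $\eta>0$ with the following property. Let $k\ge1$ and $B_1=D$, and let $B_2,\dots,B_k$ be symmetric polynomials with $B_j\succeq-\eta^{j-1}D^j$. Then the coefficient of $s^k$ in $\exp\big(k\sum_{j=1}^k B_js^j\big)$ is $\succeq(kD/2)^k/k!$.
\end{lemma}
\begin{proof}
For $p=2,3$, the series $\sum c_my^m$ with $\sup(m+1)^p|c_m|<\infty$ form a Banach algebra. Put $\psi(y)=\delta\sum_{m\ge1}y^m/m^3$, and fix $\delta\in(0,1)$ so small that $\log(1+y\psi')$ lies in the algebra with $p=2$. There is then an absolute constant $C$ such that
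\[\big|[y^m]\log(1+y\psi')\big|\le Cm^{-2},\qquad 0\le[y^m]e^{j\psi}\le C^j(m+1)^{-3},\]
where $[y^m]$ denotes the coefficient of $y^m$.

Let $0<\mu\le1/2$, and substitute $s=te^{\psi(y)}$ with $y=\mu tD$. We have $ds/s=(1+y\psi'(y))\,dt/t$. By the invariance of formal residues, the required coefficient equals $[t^k]e^\Theta$, where
\[\Theta=k\big(tDe^{\psi(y)}-\psi(y)\big)+\log\big(1+y\psi'(y)\big)+k\sum_{j=2}^kB_jt^je^{j\psi(y)}.\]
Write $\Theta=\sum_{m\ge1}\Theta_mt^m$. Then $\Theta_1$ is $D$ times the number $k-(k-1)\mu\delta\ge k/2$.

For $2\le m\le k$ we use the inequalities
\[[y^{m-1}]e^\psi\ge\delta m^{-3},\qquad m^{-2}\le km^{-3},\qquad m\le j(m-j+1)\quad(1\le j\le m).\]
They give
\[\Theta_m\succeq\frac{k\mu^{m-1}}{m^3}\Big(\delta-(1+C)\mu-\sum_{j\ge2}j^3C^j(\eta/\mu)^{j-1}\Big)D^m.\]
Choose first $\mu$ and then $\eta$ so small that the bracket is positive. Then $\Theta_m\succeq0$ for all $m\le k$, and so $[t^k]e^\Theta\succeq\Theta_1^k/k!$.
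\end{proof}

\begin{proof}[Proof of Theorem \ref{sos}]
Let $\e\le1/4$ and $B_j=k^{j-1}P_j/j!$. The matrix of $D^j$ is diagonal, with entries at least $1$ on all monomials of degree at most $j$. So Lemma \ref{tree} gives
\[B_j\succeq-C^j\e^{j-1}D^j\succeq-(C^2\e)^{j-1}D^j,\qquad 2\le j\le k.\]
If $C^2\e\le\eta$, Lemma \ref{pos} and \eqref{cum} yield $q_k\succeq2^{-k}D^k\succeq(z\cdot w)^k$. Evaluating on $f$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose first that $c=0$. In harmonic coordinates the metric is analytic \cite{dk} and $\Delta=\sum g^{ij}\p_i\p_j$. After an affine change of coordinates, Theorem \ref{sos} applies to $L=\Delta$ at any point $x$, with $\Lambda$ locally independent of $x$.

A normalized formal solution satisfies $f(x)=0$ and $\Delta|f|^2=2n$. The left-hand side in Theorem \ref{sos} is therefore $2nkh^2\le2n$. It follows that
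\[\frac{|\p^\alpha f(x)|}{\alpha!}\le\sqrt{2n}\,\frac{(k/\e)^k}{\alpha!}\le\sqrt{2n}\,\Big(\frac{ne}{\e}\Big)^k,\qquad k=|\alpha|.\]
Thus Lemma \ref{mono} applies.

If $c>0$, rescale so that $c=1$. For a formal solution $f$ at $x$, the series $tf$ is a formal solution in $\R^{N+1}$ for the cone metric $dt^2+t^2g$ at $(1,x)$. The estimate above bounds its radius of convergence from below, hence also that of $f$. We conclude again by Lemma \ref{mono}.
\end{proof}

\section{Surfaces of arbitrary codimension}\label{ssurf}

We work in a closed isothermal disc $\overline\D$, with $g=\lambda|dz|^2$. Extend $\la\cdot,\cdot\ra$ complex bilinearly. For a normalized formal solution $f$ at $x$, the series $p=\p_zf$ satisfies
\begin{equation}\label{iso}
\lambda=2\la p,\bar p\ra,\qquad\p_{\bar z}p=-\tfrac c2\lambda f.
\end{equation}
We use the norm $|v|^2=\la v,\bar v\ra$ if $c\ge0$, and $|v|^2=\la v,\bar v\ra+2|c|\,|\la v,o\ra|^2$ if $c<0$. In both cases $|\la v,v'\ra|\le|v||v'|$.

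Denote by $v_{a,b}$ the coefficient of $(z-x)^a(\bar z-\bar x)^b$ in a series $v$. For $r>0$ set
\[t_k:=(k+1)^2r^k|p_{k,0}|,\qquad U_k:=(k+1)^4r^{2k}\lambda_{k,k}.\]
Note that $U_k$ depends only on the metric, and that $U_0=\lambda=2t_0^2$. Fix $B\ge1$ with $\lambda\le B^2$ on $\overline\D$.

\begin{lemma}\label{point}
There exist $r_0,C>0$, depending only on $B$ and $c$, such that if $r\le r_0$ and $t_j\le B$ for all $j<k$, then
\begin{equation}\label{tU}
t_k^2-Cr\le U_k\le3t_k^2+Cr.
\end{equation}
Moreover $|f_{a,b}|+|\lambda_{a,b}|\le C(1+t_k)^2r^{-a-b}$ for $a,b\le k$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. For $k\ge1$, let $w_a=(a+1)^2r^a$ for $a<k$, and $w_k=(k+1)^2r^k/(1+t_k)$. Define
\[\|v\|=\max_{a,b\le k}w_aw_b|v_{a,b}|.\]
The sums $\sum_{i+j=a}w_a/(w_iw_j)$, $a\le k$, are bounded by an absolute constant. So $\|vv'\|\le C\|v\|\|v'\|$. Integration from $x$, in $z$ or in $\bar z$, has norm at most $4r$.

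Write $p=\pi+e$, where $\pi=\sum p_{a,0}(z-x)^a$. Then $\|\pi\|\le B$, and
\[f-o=\int p\,dz+\int\bar\pi\,d\bar z,\qquad e=-\frac c2\int\lambda f\,d\bar z.\]
As long as $\|e\|\le1$ and $r\le1$, these formulas and \eqref{iso} give
\begin{equation}\label{small}
\|\lambda\|\le C,\qquad\|f-o\|\le Cr,\qquad\|e\|\le Cr.
\end{equation}
The same is true when $r$ is replaced by any $r'<r$ in the weights, the factor $1+t_k$ being kept fixed. The norm $\|e\|$ is continuous in $r'$ and tends to $0$ with $r'$. Hence \eqref{small} holds without restriction if $Cr_0\le1/2$. This proves the last assertion.

Now $\lambda/2-\la\pi,\bar\pi\ra=\la\pi,\bar e\ra+\la e,\bar p\ra$ has norm at most $Cr$, and
\[\la\pi,\bar\pi\ra_{k,k}=\la p_{k,0},\overline{p_{k,0}}\ra.\]
If $c<0$, the series $\la p,o\ra=-\la p,f-o\ra$ also has norm at most $Cr$. In all cases we obtain $|U_k-2t_k^2|\le Cr(1+t_k)^2$. This implies \eqref{tU} after decreasing $r_0$ and increasing $C$.
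\end{proof}

We may assume that $Cr_0\le1$.

\begin{lemma}\label{closed}
Each coefficient $f_{a,b}$ is bounded, uniformly over all normalized formal solutions at all points of $\overline\D$. The set of points of $\overline\D$ where $g$ is formally minimal is closed.
\end{lemma}
\begin{proof}
Suppose that the $p_{j,0}$, $j<k$, are uniformly bounded. For a small fixed $r$ we then have $t_j\le B$ for $j<k$. Lemma \ref{point} bounds $p_{k,0}$, and also $f_{a,b}$ for $a,b\le k$. The first claim follows by induction, and the second one by diagonal extraction. If $N=\infty$, we first use the Gram--Schmidt process to place each coefficient in a fixed finite-dimensional subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{closed} there are formal solutions at all points. At $x\in\D$ take $r=r(x)=\rho\,(1-|x|)$. We claim that for some $\rho=\rho_0\le r_0$, the inequality $t_k\le B$ holds for all $k$, all $x\in\D$ and all normalized formal solutions at $x$.

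If this fails for a given $\rho_0$, let $k\ge1$ be the first index for which it fails. The supremum of $t_k$ is finite by Lemma \ref{closed}, and it is proportional to $\rho^k$. Choose $\rho<\rho_0$ for which it equals $B$. Then \eqref{tU} applies to the indices $k-1$, $k$ and $k+1$, and gives on $\D$
\begin{equation}\label{three}
|U_{k-1}|\le4B^2,\qquad t_k^2\le U_k+C\rho,\qquad U_{k+1}\ge-C\rho.
\end{equation}

Let $\square=\p_z\p_{\bar z}$. Suppose that a real function $v$ satisfies $\square^2v\ge-m$, with $m\ge0$, on the disc of radius $\delta$ about $x$. Then $\square v+m|z-x|^2$ is subharmonic. Averaging against a radial bump function and integrating by parts, we get
\begin{equation}\label{mean}
\square v(x)\le C_0\delta^{-2}\sup|v|+m\delta^2,
\end{equation}
with an absolute constant $C_0$.

We apply this to $v=\lambda_{k-1,k-1}$, viewed as a function of the base point. It satisfies
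\[\square v=k^2\lambda_{k,k},\qquad\square^2v=k^2(k+1)^2\lambda_{k+1,k+1}.\]
Take $\delta=\ell\,r(x)/(k+1)$, where $\ell\rho_0\le1/2$. On this disc we have $r^{-2j}\le4r(x)^{-2j}$ for $j\le k+1$. Thus \eqref{three} and \eqref{mean} give
\[t_k^2\le2^{10}C_0B^2\ell^{-2}+(4\ell^2+1)C\rho_0.\]
Choose first $\ell$ large and then $\rho_0$ small, independently of $k$, so that the right-hand side is at most $B^2/2$. This contradicts $\sup t_k=B$ and proves the claim.

By Lemma \ref{point} we now have $|f_{a,b}|+|\lambda_{a,b}|\le C(1+B)^2r(x)^{-a-b}$ for all $a,b$ and all $x\in\D$. Hence $\lambda$ is analytic, and all formal solutions at $x$ converge for $|z-x|<r(x)$. Lemma \ref{mono} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cal}]
For a minimal immersion in $\R^N$ the map $p$ is holomorphic, and $G_m$ is twice the Gram matrix of $p,\p_zp,\dots,\p_z^mp$. So the conditions are necessary, with $m=N$ in the second statement.

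Conversely, suppose that the infinite matrix $G=(\p_z^a\p_{\bar z}^b\lambda)_{a,b\ge0}$ is non-negative at $x$, of rank at most $m\le\infty$. Writing it as a Gram matrix, we find a formal holomorphic curve $\phi$ in $\C^m$ with $|\phi'|^2=\lambda$. This is a formal solution in $\R^{2m}$, so the first statement follows from Theorem \ref{main}(b).

For the second statement, note that every non-empty open set contains a smaller one on which $G_{j-1}>0$ and $\det G_j=0$, for some $j\le m$. On the latter set there are smooth functions $c_a$ with
\[\p_z^j\p_{\bar z}^b\lambda=\sum_{a<j}c_a\,\p_z^a\p_{\bar z}^b\lambda,\qquad0\le b\le j.\]
Applying $\p_{\bar z}$ to the equations with $b<j$ shows that the $c_a$ are holomorphic. Differentiating further, we see that every row of $G$ is a combination of the first $j$ rows. Since $G_{j-1}>0$, the matrix $G$ is non-negative of rank $j$. So Theorem \ref{main}(b) applies with $N=2m$. (If $m=1$, the metric is flat and there is nothing to prove.)
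\end{proof}

\section{Hypersurfaces}\label{shyp}

By the fundamental theorem of hypersurfaces, on a simply connected manifold the immersions in Theorem \ref{hyp} correspond to trace-free symmetric tensors $A$ with
\begin{equation}\label{GC}
A\wedge A=S,\qquad d^\nabla\! A=0,\qquad\text{where }S:=\epsilon R^c.
\end{equation}
The ambient space is Riemannian for $\epsilon=1$ and Lorentzian for $\epsilon=-1$. In this section, {\em solution} refers to \eqref{GC}. Contracting the first equation shows that
\[P:=A^2=\epsilon\big((n-1)c\,g-\Ric\big),\qquad u:=|A|^2=\epsilon\big(n(n-1)c-\Scal\big)\]
depend only on $S$. The tensor $\nabla A$ is totally symmetric and trace-free, and Simons' identity \cite{simons} reads
\begin{equation}\label{sim}
\Delta A=\kappa A,\qquad\kappa:=\Scal-n(n-2)c.
\end{equation}
We write $j^kA=(A,\nabla A,\dots,\nabla^kA)$.

\begin{lemma}\label{bound}
On every compact set and for every $k$, there is a constant $C$ such that all local or formal solutions satisfy
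\[|j^kA|\le C,\qquad|\Delta^ku|\le C|j^kA|^2.\]
For each sign $\epsilon$, the set of points carrying a formal solution is closed.
\end{lemma}
\begin{proof}
By \eqref{sim} and the Ricci identity, $\Delta\nabla^aA$ is a linear expression in $j^aA$ with smooth coefficients. By induction,
\[\Delta^ku=2^k|\nabla^kA|^2+b_k(j^kA,j^{k-1}A),\]
where the bilinear form $b_k$ is smooth and depends only on $g$. This gives the second inequality, and also the first one by induction on $k$. The last claim follows by diagonal extraction.
\end{proof}

\subsection{Normal forms}\label{nf}
Suppose that near $x_0$ the sign $\epsilon$ is constant, $S\ne0$, and the algebraic equation $A\wedge A=S$ has a trace-free solution at each point. Then $P(x_0)$ has rank at least $2$.

\subsubsection*{Rank at least $3$}
By the Beez--Killing theorem, a symmetric tensor of rank at least $3$ is determined up to sign by $A\wedge A$, see \cite[Ch.~VII, \S6]{kn}. The map $A\mapsto A\wedge A$ is also an immersion at such a tensor. Indeed, in an eigenbasis with eigenvalues $a_i$, an element $\dot A$ of the kernel of its differential satisfies
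\[a_i\dot A_{jl}=0\quad(i,j,l\text{ distinct}),\qquad a_i\dot A_{jj}+a_j\dot A_{ii}=0\quad(i\ne j),\]
and these equations force $\dot A=0$.

As $|A|^2=u$ is bounded, the algebraic solutions near $x_0$ are close to those at $x_0$. They are therefore $\pm\Phi(S)$, where $\Phi$ is a smooth local left inverse of the above map.

\subsubsection*{Rank $2$}
Let $E$ be the smooth plane field corresponding to the two largest eigenvalues of $P$, and let $F=E^\perp$. Choose an adapted orthonormal frame, with $e_1,e_2\in E$. An algebraic solution commutes with $P$, so it splits as $A=a\oplus b$ on $E\oplus F$, with
\begin{equation}\label{ab}
a=-\tfrac12(\tr b)\,\mathrm{Id}+\begin{bmatrix}\Re\zeta&\Im\zeta\\\Im\zeta&-\Re\zeta\end{bmatrix},\qquad\zeta\in\C.
\end{equation}
Near $x_0$ the block $a$ is uniformly invertible. The Gauss equation gives, for $k,l>2$,
\begin{align*}
|\zeta|^2&=\mu^2:=\tfrac14\tr(P|_E)-\tfrac12S_{1212},\\
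\zeta b_{kl}&=\psi_{kl}:=\tfrac12(S_{1k1l}-S_{2k2l})+iS_{1k2l}.
\end{align*}
Both $\mu>0$ and $\psi$ are smooth and independent of $A$, and $\psi(x_0)=0$.

For a real number or function $\theta$, define $A_\theta=a\oplus b$ by \eqref{ab}, with $\zeta=\mu e^{i\theta}$ and $b=\Re(e^{-i\theta}\psi)/\mu$. Every algebraic solution is of the form $A_\theta$, with
\begin{equation}\label{con}
\Im(e^{-i\theta}\psi)=0.
\end{equation}
Since $A_\theta=\cos\theta\,A_0+\sin\theta\,A_{\pi/2}$, we have
\begin{equation}\label{cod}
d^\nabla\! A_\theta=d\theta\wedge A_{\theta+\pi/2}+\cos\theta\,d^\nabla\! A_0+\sin\theta\,d^\nabla\! A_{\pi/2}.
\end{equation}
The map $\xi\mapsto\xi\wedge A_{\theta+\pi/2}$ is injective on $1$-forms, because $A_{\theta+\pi/2}$ has rank at least $2$. So there is a smooth $\omega$ such that every local solution satisfies
\begin{equation}\label{ode}
d\theta=\omega(x,\theta).
\end{equation}

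Write $\nabla=\nabla'+\Gamma$, where $\nabla'$ preserves $E$ and $F$, while $\Gamma_X$ is skew and exchanges them. For $A=a\oplus b$, let $T(X,Y,W)=\la(\nabla_XA)Y,W\ra$. For $e,e'\in E$ and $\nu,\nu'\in F$ we have
\begin{equation}\label{T}
\begin{gathered}
T(X,e,e')=\la(\nabla'_Xa)e,e'\ra,\qquad T(X,\nu,\nu')=\la(\nabla'_Xb)\nu,\nu'\ra,\\
T(X,\nu,e)=\la\Gamma_Xb\nu-a\Gamma_X\nu,e\ra.
\end{gathered}
\end{equation}

The next lemma is a pointwise form of the associated family of Dajczer and Gromoll \cite{dg}.

\begin{lemma}\label{fam}
Assume that $\psi$ vanishes near $x_0$, and that at each point near $x_0$ some $A_\theta$ satisfies the Codazzi equation. Then $A_\theta\wedge A_\theta=S$ for all $\theta$, and there is a smooth $1$-form $\omega$ such that
\[d^\nabla\! A_\theta=(d\theta-\omega)\wedge A_{\theta+\pi/2}\]
for all functions $\theta$.
\end{lemma}
\begin{proof}
Here $b=0$, so $A_\theta\wedge A_\theta$ does not depend on $\theta$. Moreover $A_{\theta+\pi/2}=JA_\theta$, where $J$ is the rotation by $\pi/2$ on $E$, extended by $0$ on $F$. Note that $\nabla'J=0$.

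Suppose that $T=\nabla A_\theta$ is totally symmetric at a point, and let $T'=\nabla A_{\theta+\pi/2}$. By \eqref{T},
\[T'(X,Y,e)=-T(X,Y,Je),\qquad T'(X,Y,\nu)=-T(X,JY,\nu).\]
The first expression is symmetric in $X,Y$. So is the second, because the symmetric form $T(\cdot,\cdot,\nu)$ is trace-free and supported on $E$.

Hence $A_{\theta+s}$ satisfies the Codazzi equation at this point for every constant $s$. By \eqref{cod}, the required formula holds at this point with $\omega$ equal to the given value of $d\theta$. Smoothness of $\omega$ follows from the injectivity noted above.
\end{proof}

From now on we assume the hypothesis of Theorem \ref{hyp}.

\begin{lemma}\label{dense}
Local solutions exist near every point of a dense open set.
\end{lemma}
\begin{proof}
It suffices to consider an open set on which \eqref{RC} holds at every point and $\Ric-(n-1)c\,g$ has constant rank. If this rank is $0$, then $R^c=0$ and $A=0$ is a solution. Otherwise $u>0$, so $\epsilon$ is locally constant and \S\ref{nf} applies. Let $\tilde A$ be the tensor given by \eqref{RC} at a point $x$.

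If the rank is at least $3$, then $\tilde A=\pm\Phi(S)+O(r^3)$. Thus $\Phi(S)$ satisfies the Codazzi equation at $x$, and $x$ is arbitrary.

If the rank is $2$, then $\psi=0$. From $\tilde A^2=P+O(r^3)$ we get $[\tilde A,P]=O(r^3)$, so the off-diagonal block of $\tilde A$ is $O(r^3)$. The Gauss equation then shows that its $F$-block is $O(r^3)$ and that $|\zeta|=\mu+O(r^3)$. Therefore $\tilde A=A_\theta+O(r^3)$ for a smooth function $\theta$.

In particular Lemma \ref{fam} applies, and it gives $d\theta-\omega=O(r^2)$. Hence $d\omega=0$ at $x$. So $\omega$ is closed, and its local primitives provide solutions.
\end{proof}

Let $M_\pm$ be the closed set of points carrying a formal solution with $\epsilon=\pm1$. By Lemmas \ref{bound} and \ref{dense}, $M=M_+\cup M_-$. At a point of $M_+\cap M_-$, the formal solutions satisfy $|A_+|^2=-|A_-|^2$. Both series must then vanish, so $R^c$ vanishes to infinite order there.

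The tensor $S$ equal to $\pm R^c$ on $M_\pm$ is therefore well defined and smooth on $M$, and so are $P$ and $u$. We keep this $S$ in \eqref{GC} and set $Z:=\{u=0\}=\{S=0\}$.

\subsection{Points of non-vanishing curvature}
We shall use Aronszajn's theorem \cite{aron}: a smooth vector-valued function which satisfies $|\Delta\psi|\le C(|\psi|+|d\psi|)$ on a connected open set, and vanishes to infinite order at a point, is identically zero.

\begin{lemma}\label{local}
Every $x_0\notin Z$ has a neighborhood carrying a Euclidean vector space $\cV$ of tensor fields, of dimension $1$ or $2$, such that the solutions on any connected open subset are exactly the restrictions of the unit vectors of $\cV$.
\end{lemma}
\begin{proof}
If $P(x_0)$ has rank at least $3$, the smooth tensors $\pm\Phi(S)$ are solutions on a dense set, hence everywhere, and there are no others. So assume that the rank is $2$. We first show that near $x_0$
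\begin{equation}\label{ucp}
|\Delta\psi|\le C(|\psi|+|d\psi|).
\end{equation}

Let $A=a\oplus b$ be a local solution. Write $\equiv$ for equality modulo $O(|b|+|\nabla'b|)$; by Lemma \ref{bound}, the constants below do not depend on the solution. We use \eqref{T} and the total symmetry of $T$.

For $X\in F$ we have $T(X,\nu,e)=T(e,\nu,X)\equiv0$, whence $\Gamma_X\nu\equiv0$. For $X\in E$ we have $\Gamma_X\nu\equiv-a^{-1}T_\nu X$, where $T_\nu$ is the restriction of $T(\cdot,\nu,\cdot)$ to $E$. This form is symmetric, and $\tr T_\nu\equiv0$ because $T$ is trace-free.

Let $\Delta'$ be the Laplacian of $\nabla'$. The block-diagonal part of $\Delta A$ is $\Delta'A+\sum_X[\Gamma_X,[\Gamma_X,A]]$, where $X$ runs over the frame. By \eqref{sim},
\begin{align*}
0\equiv\la(\Delta A)\nu,\nu'\ra&\equiv\la(\Delta'b)\nu,\nu'\ra+2\sum_X\la a\Gamma_X\nu,\Gamma_X\nu'\ra\\
&\equiv\la(\Delta'b)\nu,\nu'\ra+2\tr(T_\nu a^{-1}T_{\nu'}).
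\end{align*}
We also have $\tr a^{-1}\equiv0$, and a product of three trace-free symmetric $2\times2$ matrices has trace zero. Thus $\Delta'b\equiv0$.

By \eqref{ode}, the function $\zeta$ is uniformly bounded in $C^2$, and $|\zeta|=\mu$ is bounded below. So $\psi=\zeta b$ satisfies \eqref{ucp} on a dense set, and then everywhere by continuity. By Aronszajn's theorem, two cases can occur.

\emph{Case 1: $\psi$ vanishes near $x_0$.} Formal solutions exist at all points, so Lemma \ref{fam} applies. The form $\omega$ is closed on a dense set, hence everywhere. If $d\theta=\omega$, the solutions are the tensors $\cos s\,A_\theta+\sin s\,A_{\theta+\pi/2}$ with $s$ constant.

\emph{Case 2: some component $\chi$ of $\psi$ has finite order at $x_0$.} Choose $\gamma$ of minimal length with $\p^\gamma\chi(x_0)\ne0$. Apply $\p^\gamma$ to \eqref{con}, and eliminate the derivatives of $\theta$ by \eqref{ode}. We find that all local solutions satisfy $G(x,\theta(x))=0$, where $G$ is a fixed smooth function with
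\[G(x_0,\theta)=\Im\big(e^{-i\theta}\p^\gamma\chi(x_0)\big).\]
This function of $\theta$ has exactly two zeros modulo $2\pi$, both simple. So near $x_0$ the zero set of $G$ consists of two smooth graphs. A local solution $A$ follows one of them, and $-A$ follows the other. Both graphs thus define solutions on a dense set, hence everywhere. These two solutions are opposite, and there are no others.
\end{proof}

\subsection{The zero set of the curvature}

\begin{lemma}\label{freq}
If $u$ vanishes to infinite order at some point, then $u=0$ on $M$.
\end{lemma}
\begin{proof}
We adapt the frequency argument of Almgren and Garofalo--Lin \cite{gl}. The point is that it can be carried out on smooth tensors which do not involve a choice of $A$.

Set $\Sigma=\frac12\Delta P-\kappa P$ and $\sigma=\tr\Sigma$. For a local solution, \eqref{sim} and the symmetry of $\nabla A$ give $\Sigma(X,Y)=\la\nabla_XA,\nabla_YA\ra$. Hence $\Sigma\ge0$ and
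\[\Delta u=2\sigma+2\kappa u,\qquad du(X)^2\le4u\,\Sigma(X,X),\qquad\big|\dv(\Sigma-\tfrac\sigma2g)\big|\le C(u+\sigma),\]
with $C$ locally uniform. These relations hold on a dense set, hence everywhere. On small geodesic balls $B_r$ about a point $x_0$, define
\[H=r^{1-n}\!\int_{\p B_r}\!u,\qquad I=\tfrac12r^{2-n}\!\int_{\p B_r}\!\p_ru,\qquad I_0=r^{2-n}\!\int_{B_r}\!\sigma.\]
Integrating $\dv(u\,r\p_r)$ and using $|du|^2\le4u\sigma$, we obtain $r^{-n}\int_{B_r}u\le C(H+I_0)$. Since $I-I_0=r^{2-n}\int_{B_r}\kappa u$, it follows that
\[|I-I_0|\le Cr^2(H+I_0),\qquad|(I-I_0)'|\le Cr(H+I_0).\]
In particular $H+I_0+|I|\le C(H+I)$ for small $r$.

Integrating the divergence of $(\Sigma-\frac\sigma2g)(r\p_r)$ gives
\[I_0'=2r^{2-n}\int_{\p B_r}\Sigma(\p_r,\p_r)+O(H+I_0).\]
By Cauchy--Schwarz, $I^2\le rH\cdot r^{2-n}\int_{\p B_r}\Sigma(\p_r,\p_r)$. So wherever $H>0$,
\[I'\ge\frac{2I^2}{rH}-C(H+I),\qquad H'=\frac{2I}r+O(H).\]
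The positive function $\mathcal N=1+I/H$ thus satisfies $\mathcal N'\ge-C\mathcal N$.

Suppose that $H(r_1)>0$ for some small $r_1$. On the maximal interval $(r_*,r_1]$ where $H>0$, the function $\mathcal N$ is bounded, so $H'/H\le C/r$. Therefore $H(r)\ge H(r_1)(r/r_1)^C$ there. This forces $r_*=0$, and $u$ has finite order at $x_0$. The set of zeros of infinite order is consequently open as well as closed.
\end{proof}

\begin{lemma}\label{thin}
If $u$ is not identically zero, then $Z$ has zero $(n-1)$-dimensional Hausdorff measure.
\end{lemma}
\begin{proof}
Let $x\in Z$, and let $A$ be a formal solution at $x$. It is non-zero by Lemma \ref{freq}. Let $A_m$ be its leading term in normal coordinates $y$, of degree $m\ge1$, so that $u$ has order $2m$ at $x$.

The constant tensor $B=\p^mA_m$ is non-zero, totally symmetric and trace-free. In particular the components of $A_m$ are harmonic polynomials, and
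\begin{equation}\label{hess}
\Delta^{m-1}u=2^{m-1}|B(y,\cdot,\dots,\cdot)|^2+O(|y|^3).
\end{equation}
This quadratic form has rank at least $2$. Otherwise $B$ would be a multiple of a power of a real covector, and could not be trace-free.

The differential of $\Delta^{m-1}u$ vanishes at all zeros of $u$ of order $2m$. By the implicit function theorem, these zeros lie near $x$ in a submanifold of codimension $2$. So $Z$ is covered by countably many such submanifolds.
\end{proof}

\subsection{Extension across the zero set}

\begin{proof}[Proof of Theorem \ref{hyp}]
If $u=0$, then $R^c=0$ and $A=0$ is a solution. Otherwise, by Lemma \ref{thin}, almost every line parallel to a coordinate axis misses $Z$. Consequently, if $B$ is a coordinate ball, a smooth function on $B\setminus Z$ whose derivatives of all orders are bounded lies in every $W^{k,\infty}(B)$. It thus extends smoothly to $B$. Applied to locally constant functions, this shows that $Z$ disconnects no connected open set. In particular $\epsilon$ is constant on $M\setminus Z$, which proves the assertion about the sign.

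By Lemma \ref{local}, the spaces $\cV$ form a Euclidean local system on $M\setminus Z$, of rank $d\in\{1,2\}$. Let $x_0\in Z$ be a zero of $u$ of order $2m$. By \eqref{hess}, $\Delta^mu(x_0)>0$. So Lemma \ref{bound} provides a ball $B$ about $x_0$ and $\delta>0$ such that $|j^mA|\ge\delta$ for all local solutions in $B$.

Trivialize the tensor bundles over $B$ by an orthonormal frame. Let $W$ be the matrix whose columns are $j^mA_1,\dots,j^mA_d$, for a local orthonormal basis $A_1,\dots,A_d$ of $\cV$. It is defined on $B\setminus Z$ up to right multiplication by locally constant orthogonal matrices. We have $W^tW\ge\delta^2$, and all derivatives of $W$ are bounded by Lemma \ref{bound}. Hence
\[\Pi=W(W^tW)^{-1}W^t,\qquad\Omega=dW\,(W^tW)^{-1}W^t\]
are single-valued, with bounded derivatives of all orders. They extend smoothly to $B$.

The image of the projector $\Pi$ is a vector bundle of rank $d$ on $B$. Since $dW=\Omega W$, the connection $d-\Omega$ preserves this bundle and is flat on it. This holds over $B\setminus Z$, and then over $B$ by continuity. The bundle is therefore trivialized by parallel sections.

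The first components of these sections are smooth tensors on $B$, which restrict to $\cV$ on $B\setminus Z$. Those of unit norm in $\cV$ solve \eqref{GC} on $B$, by continuity. Any solution on a connected open subset of $B$ is the restriction of one of them, since $Z$ does not disconnect this subset.

The germs of solutions thus form a non-empty covering space of $M$. So there is a global solution on the universal cover, and it yields the required immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The second fundamental form of a formal minimal immersion is a formal solution of \eqref{GC} with $\epsilon=1$. By Lemma \ref{bound}, such solutions exist at all points. Thus the Ricci condition holds everywhere and $\Scal\le n(n-1)c$, so Theorem \ref{hyp} applies.
\end{proof}

\section{Sharpness and the remaining case}\label{final}

Smoothness cannot be replaced by $C^k$ regularity for any finite $k$. This is known for surfaces, see \cite{lawson1}, \cite{dz}. For a large non-integer $\alpha$, consider on $\C\times\R^{n-2}$ the $C^k$ metric
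\[(1+|z|^{2\alpha})^2|dz|^2+|dy|^2.\]
Away from $z=0$ it is locally induced on a minimal hypersurface of $\R^{n+1}$, by the Weierstrass representation. It is not analytic in the harmonic coordinates $(z,y)$. So near $z=0$ it is not induced on any minimal submanifold of a space form.

The density assumption in (b) and (c) cannot be weakened either, since a smooth metric can be modified at will on an open set.

The statement one would like to have, and which we do not prove, is the following:
\begin{quote}
{\em If a smooth metric is formally minimal in $\M^N_c$ at a dense set of points, then it is locally minimal in $\M^N_c$, for all $n$, $N$ and $c$.}
\end{quote}
Theorem \ref{main} settles this for $n=2$ and for $N=n+1$. For $c\ge0$, it reduces all the other cases to proving that the metric is analytic. The argument of Section \ref{ssurf} does not give this when $n\ge3$, because it needs coordinates in which the principal part of the equation has constant coefficients. Theorem \ref{sos} allows variable coefficients, but only analytic ones.

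\end{document}
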